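\documentclass[12pt]{amsart}
\usepackage{amssymb, amsfonts}
\usepackage{hyperref}

\newcommand{\Lth}{{\mathbb L}}
\newcommand{\Clth}{C_\Lth}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\e}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\title[Groups of bounded doubling]
{Groups of bounded doubling and compact quantum metric spaces:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A length function on a discrete group $G$ determines a ``Dirac'' operator
$D$ on $\ell^2(G)$, and through it a metric on the state space of
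$C^*_r(G)$. Christ and Rieffel proved that this metric gives the weak-$*$
topology when the length function has bounded doubling, as do word-length
functions on finitely generated nilpotent-by-finite groups. We give a short
proof of their theorem. By translating and cutting off an eigenvector of a
finite matrix, we show that compressing a self-adjoint convolution operator
$a$ to a ball of radius $r$ lowers its norm by $O(r^{-1}\|[D,a]\|)$.
The theorem follows directly.
\end{abstract}

\maketitle

\section{Introduction}

Connes \cite{Cn} observed that a length function on a discrete group can
serve as a Dirac operator for the reduced group C*-algebra, and that
commutators with this operator define a distance between states. Rieffel
\cite{R1, R2} singled out the requirement that such a distance induce the
weak-$*$ topology. This is the defining property of a compact quantum metric
space. For word-length functions it was verified on $\mathbb Z^n$ by Rieffel
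\cite{R3}, and on hyperbolic groups by Ozawa and Rieffel \cite{OzR}. Christ
and Rieffel \cite{CR} then established it for every length function of
bounded doubling. Twisted versions are due to Long and Wu \cite{LW1, LW2}.
More recently, Austad \cite{Au} has given a criterion in terms of Fourier
multipliers, Austad and Kyed \cite{AK} have treated matrix coefficients and
certain direct products, and Klisse \cite{Kl} has found word-length functions
for which the property fails.

The purpose of this paper is to give a short and elementary proof of the
theorem of Christ and Rieffel in its full generality.

We first fix notation. Let $G$ be a discrete group with identity $e$, and let
$c_c$ be its convolution $*$-algebra of finitely supported functions. For
$f\in c_c$ let $\lambda_f$ be the operator on $\ell^2(G)$ with matrix entries
$f(xy^{-1})$. We identify $f$ with $\lambda_f$, so that $C^*_r(G)$ is the
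operator-norm closure of $c_c$. A \emph{length function} is a map
$\Lth:G\to[0,\infty)$ that vanishes exactly at $e$ and satisfies
$\Lth(x^{-1})=\Lth(x)$ and $\Lth(xy)\le\Lth(x)+\Lth(y)$. It is \emph{proper}
if all the balls $B(r)=\{x:\Lth(x)\le r\}$ are finite.

\begin{defn}
A proper length function $\Lth$ has \emph{bounded doubling} if, for some
constant $\Clth$,
\[
|B(2r)|\le \Clth|B(r)| \quad\text{for all } r\ge1 .
\]
\end{defn}

Word-length functions on finitely generated nilpotent-by-finite groups have
this property, because for them $|B(r)|$ is comparable to a power of $r$
\cite{Wlf, Bss}. In general, bounded doubling gives
$|B(2^n)|\le\Clth^n|B(1)|$, so every finitely generated subgroup of $G$ has
polynomial growth. Thus $G$ is amenable and $C^*(G)=C^*_r(G)$ \cite{Ptn}.

Let $D$ be the operator of multiplication by $\Lth$. The commutator
$[D,\lambda_f]$ has matrix entries
\begin{equation}\label{kernel}
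(\Lth(x)-\Lth(y))f(xy^{-1}).
\end{equation}
It is bounded for $f\in c_c$, since $|\Lth(x)-\Lth(y)|\le\Lth(xy^{-1})$. Put
$L_D(f)=\|[D,\lambda_f]\|$, and for states $\mu,\nu$ of $C^*_r(G)$ put
\[
\rho(\mu,\nu)=\sup\{|\mu(f)-\nu(f)| : f\in c_c,\ L_D(f)\le1\}.
\]
One calls $L_D$ a \emph{Lip-norm} if $\rho$ induces the weak-$*$ topology on
the state space. The result to be proved is theorem 1.4 of \cite{CR}:

\begin{thm}[Christ--Rieffel]\label{mainth}
If $\Lth$ is a length function of bounded doubling on a discrete group $G$,
then $L_D$ is a Lip-norm on $C^*(G)$.
\end{thm}

We deduce it from the following estimate. Here $N_r(f)$ denotes the operator
norm of the finite matrix $(f(xy^{-1}))_{x,y\in B(r)}$.

\begin{prop}\label{mainineq}
There is an absolute constant $\kappa$ such that, if $\Lth$ has bounded
doubling, then for all $f=f^*\in c_c$ and all $r\ge1$,
\[
\|\lambda_f\|\le N_{2r}(f)+3\kappa\,\Clth\, r^{-1}L_D(f).
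\]
\end{prop}

The proof in \cite{CR} splits $f$ into pieces supported on annuli. It does so
in two rounds, using Fourier multipliers built from convolutions, an
off-diagonal estimate for $\lambda_f$, and an auxiliary seminorm that must be
tracked through each round. None of these is needed here, because we never
decompose $f$. We cut off a single eigenvector instead. What we retain from
\cite{CR} is the use of right translations, and of a geometric sequence of
scales along which doubling bounds the ratios of volumes.

The tools we use are familiar in other settings. Cutting off an eigenvector
at the cost of a commutator is the device behind Shnol's theorem and the IMS
localization formula for Schr\"odinger operators \cite{CFKS}. Testing norms on
vectors with support of bounded diameter is the operator norm localization of
Chen, Tessera, Wang and Yu \cite{CTWY}. Lindner and Seidel \cite{LS} localize
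repeatedly, at decreasing scales and with summable errors, and Wittig
\cite{Wt} obtains localization errors of order $1/r$ in doubling spaces. The
estimates in these last three papers depend on the band width of the
operator, or on its approximation by band operators. The point of
Proposition~\ref{mainineq} is that its error depends on $f$ only through
$L_D(f)$, however large the support of $f$ may be.

The proof of Theorem~\ref{mainth} occupies Sections~\ref{cut} and \ref{loc}
and the first part of Section~\ref{appl}. In Section~\ref{growth} we note
that it works under a weaker hypothesis, and that polynomial growth alone
does not suffice.

\section{A smooth cutoff function}\label{cut}

\begin{notation}
Fix a smooth, compactly supported $u:\bR\to\bR$ with $u=1$ on $[0,1]$ and
$u=0$ on $[2,\infty)$. Write $u(s)=\int\hat u(t)e^{its}\,dt$, and set
$\kappa=\int|t\,\hat u(t)|\,dt<\infty$.
\end{notation}

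We need one standard inequality (compare section 3.2 of \cite{BR}), and only
for finite matrices.

\begin{lem}\label{comm}
If $H$ and $T$ are square matrices of the same size and $H=H^*$, then
$\|[u(H),T]\|\le\kappa\|[H,T]\|$.
\end{lem}

\begin{proof}
The derivative of $t\mapsto e^{itH}Te^{-itH}$ is $ie^{itH}[H,T]e^{-itH}$, so
\[
\|[e^{itH},T]\|=\|e^{itH}Te^{-itH}-T\|\le|t|\,\|[H,T]\| .
\]
Now use $[u(H),T]=\int\hat u(t)[e^{itH},T]\,dt$.
\end{proof}

\section{Localization of eigenvectors}\label{loc}

In this section $\Lth$ is any proper length function. For a finite set
$E\subset G$ let $\lambda_f^E$ and $D^E$ be the compressions of $\lambda_f$
and $D$ to $\ell^2(E)$, so that $N_r(f)=\|\lambda_f^{B(r)}\|$. Since $D$ is
diagonal, $[D^E,\lambda_f^E]$ is the compression of $[D,\lambda_f]$, and so
has norm at most $L_D(f)$. Vectors in $\ell^2(E)$ are extended by zero to $G$.

\begin{prop}\label{step}
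For all $f=f^*\in c_c$ and all $r>0$,
\[
N_{3r}(f)\le N_{2r}(f)
+\frac{\kappa}{r}\Big(\frac{|B(4r)|}{|B(r)|}\Big)^{1/2}L_D(f).
\]
\end{prop}

\begin{proof}
The self-adjoint matrix $\lambda_f^{B(3r)}$ has a unit eigenvector $\xi$
whose eigenvalue $\theta$ satisfies $|\theta|=N_{3r}(f)$.

We first translate $\xi$ so that part of its mass lies in $B(r)$. For each
$x\in B(r)$ the set $xB(4r)$ contains $B(3r)$, and so
\[
\sum_{z\in B(4r)}\ \sum_{x\in B(r)}|\xi(xz)|^2=|B(r)| .
\]
Hence for some $z$ the unit vector $\eta(x)=\xi(xz)$ satisfies
\begin{equation}\label{mass}
\sum_{x\in B(r)}|\eta(x)|^2\ge\frac{|B(r)|}{|B(4r)|}.
\end{equation}
Let $E=B(3r)z^{-1}$ and $T=\lambda_f^E$. The entry $f(xy^{-1})$ is unchanged
when $x$ and $y$ are both multiplied on the right by $z$, so
$T\eta=\theta\eta$.

Next we cut off. Let $U=u(D^E/r)$ and $\zeta=U\eta$. Then
\[
\theta\zeta=UT\eta=T\zeta+[U,T]\eta .
\]
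Take the inner product with $\zeta$. Because $\zeta$ is supported in
$E\cap B(2r)$, we have
$|\langle T\zeta,\zeta\rangle|=|\langle\lambda_f\zeta,\zeta\rangle|
\le N_{2r}(f)\|\zeta\|^2$. By Lemma~\ref{comm},
$\|[U,T]\|\le\kappa r^{-1}L_D(f)$. Thus
\[
|\theta|\,\|\zeta\|^2\le N_{2r}(f)\|\zeta\|^2+\kappa r^{-1}L_D(f)\|\zeta\| .
\]
Finally, $\zeta=\eta$ on $B(r)$, so $\|\zeta\|^2\ge|B(r)|/|B(4r)|$ by
\eqref{mass}. Dividing by $\|\zeta\|^2$ gives the result.
\end{proof}

\section{Application to groups of bounded doubling}\label{appl}

In this section $\Lth$ has bounded doubling.

\begin{proof}[Proof of Proposition~\ref{mainineq}]
Let $r_n=(3/2)^nr$ for $n\ge0$, so that $3r_n=2r_{n+1}$. Since
$|B(4r_n)|\le\Clth^2|B(r_n)|$, Proposition~\ref{step} gives
\[
N_{2r_{n+1}}(f)-N_{2r_n}(f)\le\kappa\,\Clth\,r_n^{-1}L_D(f).
\]
Sum over $n$, noting that $\sum_n r_n^{-1}=3/r$ and that
$N_s(f)\to\|\lambda_f\|$ as $s\to\infty$.
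\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainth}]
Let
\[
\cK=\{f\in c_c: f(e)=0,\ L_D(f)\le1\},
\]
and let $\cK_{sa}$ be the set of its self-adjoint elements. We claim that
$\cK$ is totally bounded for the operator norm. Since $L_D(f^*)=L_D(f)$, we
have $\cK\subset\cK_{sa}+i\cK_{sa}$, so it suffices to treat $\cK_{sa}$.

Given $\e>0$, choose $r\ge1$ with $6\kappa\Clth/r\le\e$. Taking $y=e$ in
\eqref{kernel} shows that $|f(x)|\le1/\Lth(x)$ for $f\in\cK$ and $x\ne e$. So
the matrices $\lambda_f^{B(2r)}$, for $f\in\cK_{sa}$, form a bounded subset
of a finite-dimensional space. Hence there are $f_1,\dots,f_m\in\cK_{sa}$
such that every $f\in\cK_{sa}$ satisfies $N_{2r}(f-f_j)\le\e$ for some $j$.
As $L_D(f-f_j)\le2$, Proposition~\ref{mainineq} gives
$\|\lambda_f-\lambda_{f_j}\|\le2\e$. This proves the claim.

The rest is the easy half of Rieffel's criterion \cite{R1, OzR}, which we
recall. Both $L_D$ and differences of states vanish on scalars, so
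$\rho(\mu,\nu)=\sup_{f\in\cK}|\mu(f)-\nu(f)|$. A weak-$*$ convergent net of
states converges uniformly on the totally bounded set $\cK$, hence for
$\rho$. Conversely, a $\rho$-convergent net of states converges at each point
of $c_c$, which is spanned by $\cK$ and $1$, and hence weak-$*$ by density.
\end{proof}

Christ and Rieffel also state their result as a decomposition
(proposition 1.6 of \cite{CR}), and they extend it to functions of infinite
support. Both statements follow from the total boundedness of $\cK$. For an
arbitrary $f:G\to\bC$, let $L_D(f)\in[0,\infty]$ be the operator norm of the
matrix \eqref{kernel}.

\begin{cor}
For each $\e>0$ there is a finite set $S\subset G$ with the following
property. If $f:G\to\bC$ satisfies $L_D(f)\le1$, then $\lambda_f\in C^*_r(G)$,
and $\|\lambda_f-\lambda_g\|\le\e$ for some $g$ supported in $S$.
\end{cor}

\begin{proof}
Let $S$ consist of $e$ and the supports of the members of a finite $\e$-net
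for $\cK$. We may assume that $f(e)=0$, and it is then enough to show that
$\lambda_f$ is in the norm closure of $\cK$. By amenability there are finitely
supported positive definite functions $\phi_n$, with $\phi_n(e)=1$, that tend
pointwise to $1$. Entrywise multiplication by the positive semidefinite
matrix $(\phi_n(xy^{-1}))$, whose diagonal entries are $1$, does not increase
operator norms. So $\phi_nf\in\cK$. A subsequence of $\lambda_{\phi_nf}$
therefore converges in norm, and its limit has matrix entries $f(xy^{-1})$.
\end{proof}

The proof of Theorem~\ref{mainth} also applies to the algebra twisted by a
normalized unitary $2$-cocycle $\sigma$, the setting of \cite{LW1, LW2}. The
matrix entries are then $f(xy^{-1})\sigma(xy^{-1},y)$, and the cocycle
identity gives
\[
\sigma(xy^{-1},yz)=\sigma(x,z)\,\sigma(xy^{-1},y)\,\overline{\sigma(y,z)} .
\]
So the compressions to $E$ and to $Ez$ are conjugate by a diagonal unitary.
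In the proof of Proposition~\ref{step} this only multiplies $\eta$ by a
function of modulus one, which does not affect \eqref{mass}.

\section{On weaker growth conditions}\label{growth}

Doubling was used in the proof of Theorem~\ref{mainth} only to sum the errors
from Proposition~\ref{step}, and a weaker hypothesis is enough for that.

\begin{prop}\label{weak}
Let $\Lth$ be a proper length function on $G$. Suppose that, for some
$C<\infty$ and $\alpha<2$,
\begin{equation}\label{alpha}
|B(4r)|\le Cr^\alpha|B(r)| \quad\text{for all } r\ge1 .
\end{equation}
Then $L_D$ is a Lip-norm on $C^*_r(G)$.
\end{prop}

\begin{proof}
Summing as before, we obtain Proposition~\ref{mainineq} with $3\kappa\Clth/r$
replaced by $\kappa C^{1/2}\sum_nr_n^{\alpha/2-1}$. This is a finite constant
times $r^{\alpha/2-1}$, so it tends to $0$ as $r\to\infty$. That is all the
proof of Theorem~\ref{mainth} requires.
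\end{proof}

We end with an example showing that $\alpha=2$ cannot be allowed, even for a
length function of polynomial growth. It belongs to the family of direct sums
used in section 5 of \cite{CR} to compare growth conditions.

\begin{exam}
For $n\ge1$ let $a_n=2^{2^n}$, and let $G_n$ be cyclic of order $a_n^2$. On
$G=\bigoplus_nG_n$ set $\Lth(e)=0$, and $\Lth(x)=\max\{a_n:x_n\ne e\}$ for
$x\ne e$. Then $|B(r)|=\prod_{a_n\le r}a_n^2\le r^4$ for $r\ge1$. An interval
$(r,4r]$ contains at most one $a_n$, so \eqref{alpha} holds with $C=16$ and
$\alpha=2$.

Let $f_n=a_n^{-2}\chi_{G_n}$. Then $p=\lambda_{f_n}$ is the projection that
averages over the cosets of $G_n$. Consider a coset $G_ny$, where $y_n=e$. If
$\Lth(y)>a_n$, then $D$ is a scalar on $\ell^2(G_ny)$. Otherwise
$D=a_n-(a_n-\Lth(y))q$ there, where $q$ is the projection onto $\bC\delta_y$,
and
\[
\|[q,p]\|=\|(1-q)pq\|\le\|p\delta_y\|=a_n^{-1}.
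\]
Hence $L_D(f_n)\le1$.

Since $G$ is Abelian, its characters define states of $C^*_r(G)$. Let
$\omega$ be the trivial character, and let $\omega_n$ be a character that is
non-trivial on $G_n$ and trivial on the other summands. Then
$\omega_n\to\omega$ weak-$*$. But $\omega(f_n)=1$ and $\omega_n(f_n)=0$, so
$\rho(\omega_n,\omega)\ge1$ for all $n$. Thus $L_D$ is not a Lip-norm.
\end{exam}

\end{document}
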